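\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\oo{\mathcal{O}}
\newcommand\barX{X_{\overline{k}}}
\newcommand\ba{\mathcal{BA}}
\newcommand\mv{\mathcal{MV}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\amp}{Amp}
\DeclareMathOperator{\nef}{Nef}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

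\begin{document}
\title[A compactness theorem for Calabi--Yau varieties]{A compactness theorem for Calabi--Yau varieties in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real ample class makes the N\'eron--Severi lattice of a projective variety into a Euclidean lattice, which depends only on intersection numbers. We prove that klt Calabi--Yau varieties of any given dimension are bounded as soon as this lattice has bounded rank and covering radius. For Calabi--Yau manifolds with $h^{2,0}=0$, the condition is also necessary. We deduce the Morrison--Kawamata cone conjecture on the part of the ample or movable cone where the covering radius is bounded, and a numerical criterion for the finiteness of twists. The key step holds for all smooth projective varieties: every divisor class is a difference of pseudo-effective classes whose degrees are at most its Hodge norm times a constant depending only on the dimension.
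\end{abstract}

\maketitle

\section{Introduction}

A variety with trivial canonical class has no preferred polarization, so finiteness theorems for such varieties begin with the search for one of bounded degree. For example, let $k'/k$ be a finite extension of fields of characteristic $0$, and let $\Tw_{k'/k}(X)$ be the set of isomorphism classes of $k$-varieties which become isomorphic to $X$ over $k'$. Takamatsu \cite{Tak} proved that this set is finite when $X$ is irreducible symplectic, extending work of Cattaneo--Fu \cite{CF}. He finds the required polarizations through the cone conjecture and the bound on walls of the ample cone, due to Markman \cite{Mar} and Amerik--Verbitsky \cite{AV}. Those results rest on the Beauville--Bogomolov form and the global Torelli theorem, and neither is available for a general Calabi--Yau variety.

In this paper, we construct bounded polarizations from intersection numbers alone. Let $X$ have dimension $n\geq2$, let $\Lambda_X$ be its N\'eron--Severi lattice, and let $\alpha\in\Lambda_{X,\R}$ be an ample class, scaled so that $\alpha^n=1$. By the Hodge index theorem,
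\[
|\delta|_\alpha^2=2(\delta\cdot\alpha^{n-1})^2-\delta^2\cdot\alpha^{n-2}
\]
defines a Euclidean norm on $\Lambda_{X,\R}$, the \emph{Hodge norm}. The \emph{covering radius} is
\[
r(\alpha)=\max_{\delta\in\Lambda_{X,\R}}\ \min_{L\in\Lambda_X}|\delta-L|_\alpha .
\]
Our Calabi--Yau varieties are projective, geometrically $\Q$-factorial and klt, with $K_X\equiv0$. The main result is an analogue for them of Mahler's compactness theorem for lattices.

\begin{theorem}[Theorem \ref{main}]\label{intromain}
Fix $n$, $\rho$ and $R$. Let $X$ be an $n$-dimensional Calabi--Yau variety over a field $k$ of characteristic $0$, of geometric Picard number at most $\rho$. Suppose that $r(\alpha)\leq R$ for some ample $\alpha\in\Lambda_{X,\R}$. Then $\Lambda_X$ contains a nef and big class whose volume is bounded in terms of $n$, $\rho$ and $R$. In particular, the varieties $\barX$ form a bounded family.
\end{theorem}

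For smooth complex varieties with $h^{2,0}=0$, the converse holds (Remark \ref{converse}). Hence Yau's question on the boundedness of such Calabi--Yau manifolds is equivalent, in each dimension, to a question about Euclidean lattices.

Let $f$ be a symmetric $n$-linear form on $\Z^\rho$. Write $\mathcal H_f$ for the open cone of those $\alpha\in\R^\rho$ for which $f(\alpha,\dots,\alpha)>0$ and $f(\ast,\ast,\alpha,\dots,\alpha)$ has signature $(1,\rho-1)$. The function $r$ is defined and continuous on $\mathcal H_f$, which gives the following.

\begin{corollary}\label{introform}
Let $K\subset\mathcal H_f$ be compact. The complex Calabi--Yau varieties which have intersection form $(\Z^\rho,f)$ and an ample class in $K$ form a bounded family.
\end{corollary}

On a fixed variety, we obtain the cone conjecture of Morrison and Kawamata \cite{Mor,Kaw} on every region where $r$ is bounded.

\begin{theorem}[Theorem \ref{thick}, Corollary \ref{cone}]\label{introcone}
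Let $X$ be a Calabi--Yau variety over an algebraically closed field of characteristic $0$.
\begin{enumerate}
\item The function $r$ is bounded on a subset of the ample cone if and only if that subset lies in $\Aut(X)\cdot\Pi$ for a cone $\Pi$ generated by finitely many nef and big divisors.
\item If $r$ is bounded on the ample cone, then $\Aut(X)$ has a rational polyhedral fundamental domain in $\nef_X^+$. The converse holds if every non-zero nef class in $\Lambda_X$ is big.
\end{enumerate}
The corresponding statements hold for the movable cone and the group of pseudo-automorphisms.
\end{theorem}

For twists, the outcome is as follows.

\begin{theorem}[Theorem \ref{twist}]\label{introtwist}
Let $k'/k$ be a finite extension of fields of characteristic $0$, and $X$ a smooth Calabi--Yau variety over $k$ with $H^1(X,\oo_X)=0$. For every $R$, only finitely many $Y\in\Tw_{k'/k}(X)$ have an ample class $\alpha\in\Lambda_{Y,\R}$ with $r(\alpha)\leq R$.
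\end{theorem}

We do not prove the full cone conjecture, nor the finiteness of twists for every Calabi--Yau variety. Our results reduce both problems to the region where $r$ is large.

Let us compare them with earlier work. Finiteness theorems from lattice data were proved for irreducible symplectic varieties by Huybrechts \cite{Huy} and Charles \cite{Cha}. For threefolds, boundedness in terms of the cubic form was studied by Wilson \cite{Wil}, who uses the cone $\mathcal H_f$; see also the recent preprints \cite{CY3}. In all dimensions, Birkar \cite{Bir23} proved boundedness given an \emph{integral} nef and big divisor of bounded volume. Serebrennikov \cite{Ser1,Ser2}, generalizing Szendr\H{o}i \cite{Sze}, proved that such divisors form finitely many orbits. We use both theorems, and our task is to produce the divisor. F.~Xu \cite{XuF} has proved the cone conjecture for rationally connected pairs, assuming good minimal models. K.~Xu \cite{XuK} has announced a bound for the Picard number, which would remove $\rho$ from Theorem \ref{intromain} for smooth varieties. We use neither of these, nor the abundance conjecture.

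We now describe the proof. There are lattice points near a bounded multiple of $\alpha$, but they need not be ample, since the ample cone may be very narrow. Riemann--Roch does not show that they are effective either, since we have no control of $H^2,H^4,\dots$. We replace it by the following general theorem.

\begin{theorem}[Theorem \ref{decomp}]\label{introdecomp}
Let $X$ be a normal $\Q$-factorial projective variety of dimension $n\geq2$ over an algebraically closed field of characteristic $0$, and $\alpha$ an ample class with $\alpha^n=1$. Every $\delta\in\Lambda_{X,\R}$ is a difference $\delta_+-\delta_-$ of pseudo-effective classes with
\[
(\delta_++\delta_-)\cdot\alpha^{n-1}\leq\bigl(2n\,3^{n/2}+2\bigr)\,|\delta|_\alpha .
\]
\end{theorem}

To prove it, we establish a Morse inequality whose error term is quadratic in the Hodge norm. The inequality lets us reflect a pseudo-effective class through $\alpha$ and double its distance from $\alpha$. A Zariski decomposition then restores the hypotheses without increasing the norm, so the step can be repeated. On a Calabi--Yau variety, Theorem \ref{introdecomp} gives big divisors of bounded degree. From them we bound log canonical thresholds and Cartier indices, and a Diophantine approximation of $\alpha$ is then nef.

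Section \ref{prelim} contains the definitions and the results we quote. We prove Theorem \ref{introdecomp} in Section \ref{secdecomp} and Theorem \ref{intromain} in Section \ref{uniform}. Sections \ref{seccone} and \ref{sectwist} treat the cone conjecture and twists.

\section{Preliminaries}\label{prelim}

\subsection{Definitions and notations}

All base fields have characteristic $0$.

\begin{definition}
Let $X$ be a projective variety over $k$ of dimension $n\geq2$ such that $\barX$ is integral, normal and $\Q$-factorial.
\begin{enumerate}
\item We call $X$ a \emph{Calabi--Yau variety} if $\barX$ is klt and $K_X\equiv0$. Then $K_{\barX}\sim_\Q0$ by \cite[V.4.9]{Nak}.
\item The lattice $\Lambda_{\barX}$ is the group of Weil divisors on $\barX$ modulo numerical equivalence, and $\Lambda_X$ is its Galois invariant part. We write $x\leq y$ if $y-x$ is pseudo-effective.
\item For an ample class $\alpha$ with $\alpha^n=1$, we put $\deg_\alpha\delta=\delta\cdot\alpha^{n-1}$. Thus $|\deg_\alpha\delta|\leq|\delta|_\alpha$. We extend $r$ to all ample classes by $r(t\alpha)=r(\alpha)$ for $t>0$.
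\end{enumerate}
\end{definition}

Pseudo-effective classes of bounded degree form a compact set. In particular, so does every interval $\{z\mid x\leq z\leq y\}$.

\begin{definition}
Let $X$ be a Calabi--Yau variety over $k=\overline k$. We write $\amp_X$, $\nef_X$ and $\overline{\mv}_X$ for the ample, nef and closed movable cones. The convex hulls of the rational points of the last two are $\nef_X^+$ and $\mv_X^+$. The \emph{birational ample cone} $\ba_X$ is the disjoint union of the ample cones of the small $\Q$-factorial modifications $X'$ of $X$. For $\alpha\in\amp_{X'}\subset\ba_X$, we compute $r(\alpha)$ on $X'$. The function $r$ is invariant under the group $\PsAut(X)$ of pseudo-automorphisms.
\end{definition}

In the rest of this section, $k$ is algebraically closed.

\begin{lemma}\label{siu}
Let $X$ be a normal $\Q$-factorial projective variety of dimension $n$.
\begin{enumerate}
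\item If $P$ is nef and $Q$ is nef and big, then $P\leq n\frac{P\cdot Q^{n-1}}{Q^n}Q$.
\item Let $\alpha$ be ample with $\alpha^n=1$. If $F$ is a Weil divisor such that $|F|$ is non-empty and has no fixed component, then $F\leq n(\deg_\alpha F)\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Siu's inequality \cite[Theorem 2.2.15]{Laz}. For (2), apply (1) to the free part of $|F|$ and the pull-back of $\alpha$ on a resolution, and push forward.
\end{proof}

\subsection{Results from birational geometry}

\begin{theorem}[Birkar]\label{birkar}
Let $X$ range over projective klt varieties of dimension $n$ with $K_X\equiv0$, and let $N$ be a nef and big $\Q$-Cartier Weil divisor on $X$.
\begin{enumerate}
\item There is $m=m(n)$ such that $|mN|$ defines a birational map.
\item If $N^n\leq v$, then $X$ has a very ample divisor $H$ with $H^n$ bounded in terms of $n$ and $v$. If $N$ is effective and reduced, then $N\cdot H^{n-1}$ can be bounded as well.
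\item For each $d$, there is $t=t(n,d)>0$ with the following property. If $A$ is very ample with $A^n\leq d$, and $D$ is an effective $\R$-Cartier divisor with $D\leq A$, then $(X,tD)$ is klt.
\end{enumerate}
\end{theorem}

\begin{proof}
See \cite[Corollaries 1.4 and 1.6]{Bir23} for (1) and (2). Part (3) is \cite[Theorem 1.8]{Bir21}, which applies because $X$ is $\epsilon$-lc for some $\epsilon=\epsilon(n)>0$ by \cite[Lemma 2.48]{Bir19}.
\end{proof}

The normalized volume $\widehat{\vol}(x)$ of a closed point $x$ of an $n$-dimensional klt variety is the infimum of $A(w)^n\vol(w)$ over the valuations $w$ centred at $x$ with finite log discrepancy $A(w)$.

\begin{theorem}[{Xu--Zhuang \cite[Theorem 1.3, Corollary 1.4]{XZ}}]\label{index}
The Cartier index at $x$ of a $\Q$-Cartier Weil divisor is at most $n^n/\widehat{\vol}(x)$.
\end{theorem}

\begin{theorem}[{Serebrennikov \cite[Theorems 3 and 4]{Ser2}}]\label{orbits}
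On a Calabi--Yau variety $X$, the classes of nef and big Cartier divisors of a given volume form finitely many $\Aut(X)$-orbits. The classes of big movable Weil divisors of a given volume form finitely many $\PsAut(X)$-orbits.
\end{theorem}

\begin{theorem}[{\cite[Corollary 1.1.5]{BCHM}}]\label{local}
Let $X$ be a Calabi--Yau variety, and $\mathcal P$ a rational polytope of big classes. Then $\mathcal P\cap\nef_X$ and $\mathcal P\cap\overline{\mv}_X$ are rational polytopes. The second is covered by the nef cones of finitely many small $\Q$-factorial modifications of $X$.
\end{theorem}

\section{Differences of pseudo-effective classes}\label{secdecomp}

In this section, $k$ is algebraically closed, and we assume nothing about the canonical class. In the first two subsections, $X$ is smooth and projective of dimension $n\geq2$, and $A$ is a very ample divisor. We put
\[
v=A^n,\qquad q(x,y)=\frac{x\cdot y\cdot A^{n-2}}{v},\qquad \deg x=q(x,A),\qquad |x|^2=2(\deg x)^2-q(x,x).
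\]
The form $q$ has exactly one positive direction, and $q(E,E')\geq0$ for distinct prime divisors $E,E'$. Let $\mathcal N$ be the cone of pseudo-effective classes $B$ such that $q(B,E)\geq0$ for every prime divisor $E$.

\subsection{A Morse inequality of second order}

We cut by hyperplanes, as in Angelini's proof of the algebraic Morse inequalities \cite{Ang}, but we stop at a surface.

\begin{prop}\label{morse}
Let $L\in\Lambda_{X,\R}$ and $M\in\R$ satisfy $MA-L\in\mathcal N$. Put $a=\deg L$ and $e=a^2-q(L,L)$, and suppose that $a>0$. Then
\[
\vol(L)\geq v\left(a^n-\binom n2M^{n-2}e\right).
\]
\end{prop}

\begin{proof}
Put $B=MA-L$. Note that $a\leq M$. Both sides of the inequality are continuous and homogeneous of degree $n$ in $(L,M)$. Increasing $M$ slightly and then perturbing $L$ adds an ample class to $B$. Thus we may assume that $M$ is an integer, $L$ is a divisor, and $B\in\mathcal N$ is an effective divisor.

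Take a flag $X=Y_n\supset\dots\supset Y_2=S\supset Y_1=C$ cut out by general members of $|A|$. By Bertini's theorem, each component $E$ of $B$ meets $S$ in an irreducible curve. The degree of $B$ on this curve is non-negative, since $q(B,E)\geq0$. Hence $B|_S$ is nef.

Fix an integer $s>0$. For $d\geq2$, put
\[
\psi_d(j)=h^0(Y_d,sL-jA)-h^1(Y_d,sL-jA).
\]
We claim that both terms vanish for $j>sM$. In this range, $sL-jA=-(sB+(j-sM)A)$ has negative degree, so $h^0=0$. For $d=2$, Kodaira vanishing gives $h^1=0$. For $d>2$, the claim on $Y_{d-1}$ shows that
\[
H^1(Y_d,sL-(j+1)A)\longrightarrow H^1(Y_d,sL-jA)
\]
is surjective for all $j>sM$. These groups vanish for $j\gg0$ by Serre duality and Serre vanishing, and the claim follows.

For $d\geq3$, the first six terms of the cohomology sequence for the restriction to $Y_{d-1}$ give
\[
\psi_d(j)\geq\psi_d(j+1)+\psi_{d-1}(j).
\]
Hence $\psi_d(j)\geq\sum_{i=j}^{sM}\psi_{d-1}(i)$. For $n\geq3$, iteration gives
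\begin{equation}\label{sum}
h^0(X,sL)\geq\psi_n(0)\geq\sum_{j=0}^{sM}\binom{j+n-3}{n-3}\psi_2(j).
\end{equation}

It remains to estimate $\psi_2(j)$ for $0\leq j\leq sM$. The error terms below are uniform in $j$, and we write $x_+=\max(x,0)$. Put $F=(sL-jA)|_S$. Then $\psi_2(j)=\chi(S,F)-h^0(S,K_S-F)$. By Riemann--Roch,
\[
\chi(S,F)=\frac v2\bigl((sa-j)^2-s^2e\bigr)+O(s).
\]
A line bundle of degree $b$ on $C$ has at most $(b+1)_+$ independent sections, and $(K_S-F)\cdot C=v(j-sa)+O(1)$. Therefore
\[
h^0(S,K_S-F)\leq\sum_{i\geq0}h^0\bigl(C,(K_S-F-iA)|_C\bigr)\leq\frac v2(j-sa)_+^2+O(s).
\]
We conclude that
\[
\psi_2(j)\geq\frac v2\bigl((sa-j)_+^2-s^2e\bigr)-O(s).
\]
For $n=2$, the case $j=0$ proves the proposition. For $n\geq3$, substitution in (\ref{sum}) gives
\[
h^0(X,sL)\geq vs^n\left(\frac{a^n}{n!}-\frac{M^{n-2}e}{2(n-2)!}\right)-O(s^{n-1}),
\]
as required.
\end{proof}

\subsection{Zariski decomposition and iteration}

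We put
\[
\|\delta\|=\min\{\deg\delta_++\deg\delta_-\mid\delta=\delta_+-\delta_-,\ \delta_\pm\text{ pseudo-effective}\}.
\]
This is a norm on $\Lambda_{X,\R}$. Let $\Sigma$ be the set of $\delta$ with $\deg\delta=0$ and $A+\delta\in\mathcal N$. For $\delta\in\Sigma$, the expression $\delta=(A+\delta)-A$ shows that $\|\delta\|\leq2$.

\begin{lemma}\label{zariski}
Suppose that $\deg\delta=0$, $|\delta|<1$, and $A+\delta$ is big. Then there is $\delta'\in\Sigma$ with $|\delta'|\leq|\delta|$ and $\|\delta-\delta'\|\leq2|\delta|^2$.
\end{lemma}

\begin{proof}
We apply Bauer's construction of the Zariski decomposition \cite{Bau} to the form $q$. Choose an effective $\R$-divisor $D\equiv A+\delta$ which contains $\epsilon H$ for some $H\in|A|$ and $\epsilon>0$. Consider the decompositions $D=P+N$ into effective $\R$-divisors such that $q(P,E)\geq0$ for every component $E$ of $D$. They form a compact set, and $P=\epsilon H$ is allowed. Choose one for which $p=\deg P$ is maximal. Then $0<p\leq1$ and $P\in\mathcal N$.

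If a component $E$ of $N$ satisfied $q(P,E)>0$, we could replace $P$ by $P+tE$ for small $t>0$. Hence $q(P,N)=0$. Since $q(P,P)\geq0$ and $P\not\equiv0$, the Hodge index theorem gives $q(N,N)\leq0$.

Write $P\equiv p(A+\delta')$, so that $\delta'\in\Sigma$. Then
\[
p^2(1-|\delta'|^2)=q(P,P)\geq q(D,D)=1-|\delta|^2>0.
\]
Since $p\leq1$, it follows that $|\delta'|\leq|\delta|$ and $1-p\leq1-p^2\leq|\delta|^2$. Finally,
\[
\delta-\delta'=N-(1-p)(A+\delta')
\]
is a difference of two pseudo-effective classes of degree $1-p$.
\end{proof}

\begin{prop}\label{norms}
For every $\delta\in\Lambda_{X,\R}$, we have $\|\delta\|\leq(2n\,3^{n/2}+2)|\delta|$.
\end{prop}

\begin{proof}
Put $c=(2n\,3^{n/2})^{-1}\leq1/12$. Let $\delta\in\Sigma$ with $|\delta|\leq c$. The class $L=A-2\delta$ satisfies $3A-L=2(A+\delta)\in\mathcal N$. Proposition \ref{morse}, with $M=3$, $a=1$ and $e=4|\delta|^2\leq n^{-2}3^{-n}$, shows that $L$ is big. Lemma \ref{zariski}, applied to $-2\delta$, gives $\delta'\in\Sigma$ with
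\[
|\delta'|\leq2|\delta|,\qquad 2\|\delta\|\leq\|\delta'\|+8|\delta|^2 .
\]
Thus the function $\varphi(s)=\sup\{\|\delta\|\mid\delta\in\Sigma,\ |\delta|\leq s\}$ satisfies
\[
\frac{\varphi(s)}s\leq\frac{\varphi(2s)}{2s}+4s\qquad(0<s\leq c).
\]
Since $\varphi\leq2$, for $s=2^{-j}c$ we obtain
\[
\frac{\varphi(s)}s\leq\frac{\varphi(2c)}{2c}+8c\leq\frac1c+1 .
\]

Now let $\delta_0\neq0$ be any class of degree $0$. For large $j$, its positive multiple of norm $2^{-j}c$ lies in $\Sigma$, because the ample cone is open. Hence $\|\delta_0\|\leq(c^{-1}+1)|\delta_0|$. A general class has the form $\delta=dA+\delta_0$ with $|\delta|^2=d^2+|\delta_0|^2$, so $\|\delta\|\leq(c^{-1}+2)|\delta|$.
\end{proof}

\subsection{Real classes and singular varieties}

\begin{theorem}\label{decomp}
Let $X$ be a normal $\Q$-factorial projective variety of dimension $n\geq2$, and $\alpha$ a real ample class with $\alpha^n=1$. Put $C_n=2n\,3^{n/2}+2$. Every $\delta\in\Lambda_{X,\R}$ can be written as $\delta_+-\delta_-$, with $\delta_\pm$ pseudo-effective and $\deg_\alpha(\delta_++\delta_-)\leq C_n|\delta|_\alpha$.
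\end{theorem}

\begin{proof}
If $X$ is smooth and $\alpha=v^{-1/n}A$, then $\deg_\alpha=v^{1/n}\deg$ and $|\cdot|_\alpha=v^{1/n}|\cdot|$. In this case, the assertion is Proposition \ref{norms}.

In general, take a resolution $\pi\colon W\to X$ and rational classes $A_i$ converging to $\pi^*\alpha$, with $A_i-\pi^*\alpha$ ample. The first case gives decompositions $\pi^*\delta=\delta_{i,+}-\delta_{i,-}$ into pseudo-effective classes with
\[
\deg_\alpha\pi_*(\delta_{i,+}+\delta_{i,-})\leq(\delta_{i,+}+\delta_{i,-})\cdot A_i^{n-1}\leq C_n|\delta|_\alpha+o(1).
\]
By compactness, the classes $\pi_*\delta_{i,\pm}$ converge along a subsequence. Their limits are the required classes.
\end{proof}

\begin{remark}
The class $\alpha+\delta$ itself need not be big when $|\delta|_\alpha$ is small. On the blow-up of $\mathbb P^3$ at a point, take $\alpha$ proportional to $H-\epsilon E$ and $\delta=-2E$. Then $|\delta|_\alpha=O(\sqrt\epsilon)$, but $\alpha+\delta$ is not pseudo-effective. This is why the iteration needs Lemma \ref{zariski}.
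\end{remark}

\section{Uniform bounds}\label{uniform}

We prove Theorem \ref{intromain} in the following more precise form.

\begin{theorem}\label{main}
Given $n$, $\rho$ and $R$, there are positive integers $I$ and $Q_0$ with the following property. Let $X$ be an $n$-dimensional Calabi--Yau variety over $k$ with $\operatorname{rk}\Lambda_{\barX}\leq\rho$. Let $\alpha\in\Lambda_{X,\R}$ be ample, with $\alpha^n=1$ and $r(\alpha)\leq R$. Then $I$ times any Weil divisor on $\barX$ is Cartier, and there is a nef class $N\in\Lambda_X$ with
\[
\tfrac12\alpha\leq N\leq2Q_0\alpha .
\]
In particular, $0<N^n\leq(2Q_0)^n$, and $\barX$ belongs to a bounded family.
\end{theorem}

Throughout this section, \emph{bounded} means bounded in terms of $n$, $\rho$ and $R$. All divisors live on $\barX$, and we drop the subscript from $\deg_\alpha$. Let $\Gamma\subset\GL(\Lambda_{\barX})$ be the image of the Galois group. It is finite, and so it has bounded order by Minkowski's theorem. It fixes $\alpha$ and preserves degrees and the pseudo-effective cone.

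\subsection{Divisors of bounded degree}

\begin{lemma}\label{bigclasses}
The space $\Lambda_{X,\R}$ is spanned by big classes $L_0,\dots,L_l\in\Lambda_X$ of bounded degree.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_l$ be an orthonormal basis of $\Lambda_{X,\R}$ for the Hodge norm. Write $e_i=e_{i,+}-e_{i,-}$ as in Theorem \ref{decomp}. After averaging over $\Gamma$, we have $e_{i,\pm}\in\Lambda_{X,\R}$. The class $u=\sum_i(e_{i,+}+e_{i,-})$ has degree at most $\rho C_n$. Moreover, $u+\delta$ is pseudo-effective for every $\delta\in\Lambda_{X,\R}$ with $|\delta|_\alpha\leq1$.

Put $w=\alpha+4\rho Ru$. Choose $L_0\in\Lambda_X$ within distance $R$ of $w$, and $L_i\in\Lambda_X$ within distance $R$ of $w+3\rho Re_i$. Since $|L_i-w|_\alpha\leq4\rho R$, we have $L_i\geq\alpha$, and $\deg L_i$ is bounded. Each $L_i-L_0$ is within distance $2R$ of $3\rho Re_i$. As $2\sqrt l<3\rho$, these differences are linearly independent.
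\end{proof}

Represent each $L_i$ by a Weil divisor. By \cite{BCHM}, it has a minimal model. This is a klt variety with $K\equiv0$ on which the transform of $L_i$ is nef and big, and the multiples of $L_i$ have the same sections there. By Theorem \ref{birkar} (1), each $|mL_i|$ defines a birational map, where $m=m(n)$.

Let $M$ be a general member of the moving part of $|mL_0|$. It is a reduced divisor of bounded degree. The system $|M|$ has no fixed component and defines a birational map.

\begin{lemma}\label{prime}
Every prime divisor $E$ satisfies $E\leq n\bigl(\deg E+(n+1)\deg M\bigr)\alpha$.
\end{lemma}

\begin{proof}
Take a resolution $W\to\barX$ on which the moving part $M_W$ of $|M|$ is free and the strict transform $E_W$ is smooth.

Suppose that $M_W|_{E_W}$ is not big. Then $n+1$ general sections of $M_W$ define a generically finite morphism $W\to\mathbb P^n$ which contracts $E_W$. Its ramification divisor contains $E_W$ and is linearly equivalent to $K_W+(n+1)M_W$. Pushing forward, we obtain $E\leq(n+1)M$, and Lemma \ref{siu} (2) gives the result.

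Suppose that $M_W|_{E_W}$ is big. By Kawamata--Viehweg vanishing, $h^0(E_W,K_{E_W}+jM_W)$ is given for $j\geq1$ by a polynomial of degree $n-1$. Hence it is non-zero for some $1\leq j\leq n$. Since $H^1(W,K_W+jM_W)=0$, a non-zero section lifts to $K_W+E_W+jM_W$. Thus $K_{\barX}+E+jM$ is linearly equivalent to an effective divisor which does not contain $E$.

Choose $b>0$ with $bK_{\barX}\sim0$. The only possible fixed component of $|b(E+jM)|$ is $E$, and we have just excluded it. Lemma \ref{siu} (2) now gives $E\leq E+jM\leq n\deg(E+jM)\alpha$.
\end{proof}

\begin{lemma}\label{basis}
There are a bounded constant $c$ and a basis $F_1,\dots,F_l$ of $\Lambda_{X,\R}$ such that $F_i\in\Lambda_X$ and $0\leq F_i\leq\frac c2\alpha$.
\end{lemma}

\begin{proof}
Choose a member of each $|mL_i|$. Their prime components $E$ have bounded degree. The classes $\sum_{\gamma\in\Gamma}\gamma[E]$ lie in $\Lambda_X$ and span $\Lambda_{X,\R}$. Choose a basis among them, and apply Lemma \ref{prime}.
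\end{proof}

\subsection{Bounds of singularities}

\begin{lemma}\label{lct}
There is $t>0$, depending only on $n$, $\rho$ and $R$, such that $(\barX,tD)$ is klt for every effective $\R$-divisor $D\equiv\alpha$.
\end{lemma}

\begin{proof}
Let $\barX\dashrightarrow X'$ be a minimal model of $M$. This map is small, because $|M|$ has no fixed component. We denote strict transforms by a prime. The divisor $M'$ is nef. Take a common resolution $p\colon W\to\barX$, $p'\colon W\to X'$, and put $a=p^*\alpha$ and $b=p'^*M'$.

We have $b\cdot a^{n-1}=\deg M$. By Lemma \ref{siu} (1), $b\leq c_1a$ with $c_1=n\deg M$. Intersecting with products of the nef classes $a$ and $b$, we obtain
\[
a\cdot b^{n-1}\leq c_1^{n-1},\qquad b^n\leq c_1^n .
\]
Also $b^n\geq1$, since $|M|$ is birational. A second application of Lemma \ref{siu} (1) gives $a\leq nc_1^{n-1}b$, and hence $\alpha'\leq nc_1^{n-1}M'$.

By Theorem \ref{birkar} (2), $X'$ has a very ample divisor $H$ such that $H^n$ and $M'\cdot H^{n-1}$ are bounded. Lemma \ref{siu} (1) then gives $\alpha'\leq c_2H$ for a bounded integer $c_2$. By Theorem \ref{birkar} (3), there is a uniform $t>0$ such that $(X',tD')$ is klt for every effective $D\equiv\alpha$.

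Since $p^*D$ is nef, the negativity lemma shows that the divisor $p'^*D'-p^*D$ is effective. As $p^*K_{\barX}=p'^*K_{X'}$, the pair $(\barX,tD)$ is klt as well.
\end{proof}

\begin{lemma}\label{cartier}
There is an integer $I>0$, depending only on $n$, $\rho$ and $R$, such that $I$ times any Weil divisor on $\barX$ is Cartier.
\end{lemma}

\begin{proof}
We count sections as in \cite{BJ}. Let $w$ be a valuation of finite log discrepancy centred at a closed point $x$, and let $s>0$ satisfy $s^n\vol(w)<1$. Choose an ample $\Q$-divisor $H$ such that $\alpha-H$ is ample and $H^n>s^n\vol(w)$. For large divisible $j$, the condition $w\geq js$ imposes fewer than $h^0(jH)$ conditions on sections of $jH$. Hence there is an effective $D\equiv\alpha$ with $w(D)\geq s$, and Lemma \ref{lct} gives $A(w)\geq ts$.

It follows that $A(w)^n\vol(w)\geq t^n$ for every $w$. Thus $\widehat{\vol}(x)\geq t^n$, and Theorem \ref{index} applies.
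\end{proof}

\subsection{Proof of the main theorem}

We adapt Shokurov's argument for the rationality of polytopes of nef boundaries (see \cite[Section 3]{Bir11}), keeping every constant uniform.

With the notation of Lemma \ref{basis}, the classes $\alpha\pm F_i/c$ are big. Choose effective $\R$-divisors $D_i^\pm$ in them. Since $D_i^++D_i^-\equiv2\alpha$, Lemma \ref{lct} shows that the pairs $(\barX,\frac t2D_i^\pm)$ are klt. Fix $\eta>0$, depending only on $n$, $\rho$ and $R$, with
\[
\rho c\eta<\min\left(1,\frac t{4nI}\right).
\]
Apply Dirichlet's approximation theorem to the coordinates of $\alpha$ in the basis $F_i$. It gives an integer $1\leq Q\leq Q_0=\lceil1/\eta\rceil^\rho$ and a class
\[
N=Q\alpha+\sum_i\theta_iF_i\in\Lambda_X,\qquad|\theta_i|\leq\eta .
\]
The sum lies between $-\alpha/2$ and $\alpha/2$. Hence $\alpha/2\leq N\leq2Q_0\alpha$, and $N$ is big.

Suppose that $N$ is not nef. A small positive multiple of $N$ is the class of a klt boundary. By the cone theorem \cite[Theorem 3.7]{KM}, there is an $N$-negative extremal ray spanned by a curve. Among the irreducible curves in this ray, let $C$ have the smallest degree with respect to a fixed ample line bundle.

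Every klt boundary $\Delta$ satisfies $\Delta\cdot C\geq-2n$. Indeed, if $\Delta\cdot C<0$, the cone theorem gives a curve $C'$ in the same ray with $\Delta\cdot C'\geq-2n$, and $C\equiv\lambda C'$ with $\lambda\leq1$. Taking $\Delta=\frac t2D_i^\pm$, we obtain
\[
|F_i\cdot C|\leq c\left(\alpha\cdot C+\frac{4n}t\right).
\]
Therefore
\[
N\cdot C\geq(Q-\rho c\eta)\,\alpha\cdot C-\frac{4n\rho c\eta}t>-\frac1I .
\]
But $N\cdot C$ is a negative element of $\frac1I\Z$ by Lemma \ref{cartier}. This is a contradiction, so $N$ is nef.

Finally, $N^n=\vol(N)\leq\vol(2Q_0\alpha)=(2Q_0)^n$, and $\barX$ is bounded by Theorem \ref{birkar} (2). This proves Theorem \ref{main}. \qed

\begin{remark}\label{converse}
In a smooth polarized family of complex varieties with $h^{2,0}=0$, the lattice $\Lambda_X=H^2(X,\Z)/\text{torsion}$, its intersection form and the polarization are locally constant. Hence so are the Picard number and the covering radius of the polarization. For smooth Calabi--Yau varieties with $h^{2,0}=0$, the hypothesis of Theorem \ref{intromain} is therefore equivalent to boundedness.
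\end{remark}

\section{Cone conjecture for Calabi--Yau varieties}\label{seccone}

In this section, $X$ is a Calabi--Yau variety over an algebraically closed field. We treat the two cone conjectures together. Let $(\mathcal A,\overline{\mathcal C},\mathcal C^+,G)$ be one of
\[
(\amp_X,\nef_X,\nef_X^+,\Aut(X)),\qquad(\ba_X,\overline{\mv}_X,\mv_X^+,\PsAut(X)).
\]
By Theorem \ref{local}, $\mathcal A$ is dense in $\overline{\mathcal C}$.

\begin{theorem}\label{thick}
For a subset $\mathcal S\subset\mathcal A$, the following are equivalent.
\begin{enumerate}
\item The function $r$ is bounded on $\mathcal S$.
\item We have $\mathcal S\subset G\cdot\Pi$ for a cone $\Pi$ generated by finitely many big classes in $\Lambda_X\cap\overline{\mathcal C}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Take $\alpha\in\mathcal S$, scaled to have volume $1$, and let $X'$ be the model on which it is ample. In the first case, $X'=X$. Theorem \ref{main} gives a nef and big Cartier divisor $N$ on $X'$ with
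\[
c^{-1}N\leq\alpha\leq cN,
\]
where $c$ does not depend on $\alpha$. By \cite{Kol}, we may replace $N$ by a bounded multiple and assume that it is base point free. Its volume is a bounded integer.

By Theorem \ref{orbits}, after moving $\alpha$ by an element of $G$, we may assume that $N$ lies in a fixed finite set. Then $\alpha$ lies in a fixed compact set of big classes, and hence in a fixed rational polytope $\mathcal P$ of big classes. By Theorem \ref{local}, the cone over $\mathcal P\cap\overline{\mathcal C}$ satisfies (2).

Assume (2). Since $r$ is $G$-invariant, it suffices to bound it on $\Pi\cap\mathcal A$. By Theorem \ref{local}, $\Pi$ is covered by finitely many cones $\nef_{X'}$. On the compact set $\{\beta\in\Pi\cap\nef_{X'}\mid\beta^n=1\}$, the quadratic forms $|\cdot|_\beta^2$ vary continuously. They are therefore bounded above by one positive definite form, whose covering radius bounds $r$.
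\end{proof}

\begin{corollary}\label{cone}
If $r$ is bounded on $\mathcal A$, then the action of $G$ on $\mathcal C^+$ has a rational polyhedral fundamental domain. The converse holds if every non-zero class in $\Lambda_X\cap\overline{\mathcal C}$ is big.
\end{corollary}

\begin{proof}
Take $\Pi$ as in Theorem \ref{thick} for $\mathcal S=\mathcal A$. The big cone is open and convex and contains no line, so the image of $G$ in $\GL(\Lambda_X)$ acts properly discontinuously on it. Hence $G\cdot\Pi$ is closed in the big cone, and it contains the interior of $\overline{\mathcal C}$. A rational polyhedral fundamental domain exists by \cite[Proposition 4.1, Application 4.14]{Loo}.

Conversely, under the stated hypothesis, a rational polyhedral fundamental domain is generated by big classes. Theorem \ref{thick} then bounds $r$.
\end{proof}

\begin{remark}\label{anisotropic}
The hypothesis can sometimes be checked without knowing the ample cone. Suppose that $\alpha^n=c\,q(\alpha)^{n/2}$, where $c>0$ and $q$ is an integral quadratic form of signature $(1,\rho-1)$ which does not represent zero. Then $r$ is continuous on the positive cone of $q$ and invariant under $\mathrm O(\Lambda_X,q)$. This group acts cocompactly on the set of rays of the positive cone, so $r$ is bounded. The same argument applies whenever the integral automorphisms of the intersection form $f$ act cocompactly on $\mathcal H_f/\R_{>0}$.
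\end{remark}

\section{On the finiteness of twists}\label{sectwist}

In this section, $X$ is a smooth Calabi--Yau variety over $k$ with $H^1(X,\oo_X)=0$. Since $\Aut(\barX)$ is not known to be finitely generated, we need the following lemma.

\begin{lemma}\label{field}
\begin{enumerate}
\item The stabilizer in $\Aut(\barX)$ of a big class is finite.
\item There is a finite extension of $k$ over which all automorphisms of $\barX$ are defined.
\end{enumerate}
\end{lemma}

\begin{proof}
The variety $\barX$ is not ruled and has trivial Albanese variety, so $\Aut^0(\barX)$ is trivial. Hence the automorphism scheme is \'etale, and the kernel $K$ of $\Aut(\barX)\to\GL(\Lambda_{\barX})$ is finite. The stabilizer of a big class $N$ preserves $\{x\mid0\leq x\leq N\}$, which is compact with non-empty interior. Thus its image in $\GL(\Lambda_{\barX})$ is finite, and (1) follows.

For (2), we may assume that $k$ is finitely generated over $\Q$, and that $\Gal(\overline k/k)$ acts trivially on $\Lambda_{\barX}$ and on $K$. For each automorphism $g$, the map $\phi_g(\sigma)=g^{-1}\sigma(g)$ is then a continuous homomorphism $\Gal(\overline k/k)\to K$. Its kernel corresponds to the field of definition of $g$.

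Spread out $X$ and the action of $K$ to a smooth projective family over a regular integral scheme $S$ of finite type over $\Z$ with function field $k$. After shrinking $S$, every fibre has torsion canonical bundle, and $K$ acts faithfully on it. In particular, no fibre is ruled.

Let $s\in S$ have codimension $1$, and fix a place above it. By \cite[Theorem 1]{MM}, $g$ specializes to a birational automorphism of the geometric fibre at $s$. If $\sigma$ lies in the inertia group, then $g$ and $\sigma(g)=g\phi_g(\sigma)$ have the same specialization. Hence $\phi_g(\sigma)=1$.

By purity, $\phi_g$ factors through $\pi_1(S)$. This group has only finitely many continuous homomorphisms to $K$, by the Hermite--Minkowski theorem for arithmetic schemes \cite{HH}. This proves (2).
\end{proof}

\begin{theorem}\label{twist}
Let $k'/k$ be a finite extension, and let $R>0$. Only finitely many $Y\in\Tw_{k'/k}(X)$ have an ample class $\alpha\in\Lambda_{Y,\R}$ with $r(\alpha)\leq R$.
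\end{theorem}

\begin{proof}
We follow the reduction to quasi-polarized twists in \cite{Tak}. By Lemma \ref{field} (2), we may enlarge $k'$ so that it is Galois over $k$, its absolute Galois group acts trivially on $\Lambda_{\barX}$, and $\Aut(X_{k'})=\Aut(\barX)$. The group $\widetilde G=\Aut(\barX)\rtimes\Gal(k'/k)$ then acts on $\Lambda_{\barX}$. A twist $Y$ corresponds to a section $s_Y\colon\Gal(k'/k)\to\widetilde G$ up to conjugation by $\Aut(\barX)$, and $\Lambda_Y$ is the lattice fixed by its image.

If $Y$ is as in the statement, Theorem \ref{main} gives a nef and big class $N\in\Lambda_Y$ whose volume is bounded independently of $Y$. By Theorem \ref{orbits}, we can conjugate $s_Y$ so that $N$ lies in a fixed finite set. Then $s_Y$ takes values in one of finitely many stabilizers, each of which is finite by Lemma \ref{field} (1). Only finitely many sections have this property.
\end{proof}

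Thus $\Tw_{k'/k}(X)$ is finite if and only if $\inf_\alpha r(\alpha)$ is bounded as $Y$ ranges over it. The following consequence needs no assumption on the geometric N\'eron--Severi lattice.

\begin{corollary}
Only finitely many $Y\in\Tw_{k'/k}(X)$ have an intersection form $f$ on $\Lambda_Y$ whose integral automorphisms act cocompactly on $\mathcal H_f/\R_{>0}$.
\end{corollary}

\begin{proof}
The automorphism group of the intersection form on $\Lambda_{\barX}$ is arithmetic, so it has finitely many conjugacy classes of finite subgroups \cite[Theorem 4.3]{PR}. Hence only finitely many pairs $(\Lambda_Y,f)$ occur, up to isomorphism. For each pair satisfying the hypothesis, $r$ is bounded on $\mathcal H_f$ by Remark \ref{anisotropic}. Now apply Theorem \ref{twist}.
\end{proof}

\end{document}
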